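\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A necessary and sufficient condition for continuity, H\"older regularity
and Harnack's inequality for double-phase elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded solutions of the equations
$$
\begin{gathered}
\dv\big(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u\big)=0,
\qquad 1<p<n,\quad 0<q-p\le1,\\
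a(x)\ge0,\qquad |a(x)-a(y)|\le A|x-y|^{q-p}\mu(|x-y|).
\end{gathered}
$$
Hadzhy, Skrypnik and Voitovych proved that they are continuous if
$$
\int_0\mu^{-\frac1{q-p}}(r)\,\frac{dr}{r}=+\infty .
$$
We show that this condition is also necessary. If it holds and $r^{q-p}\mu(r)$ is
bounded by some positive power of $r$, we prove that the gradient is locally
H\"older continuous and that Harnack's inequality holds on small balls with a
constant independent of the radius. H\"older continuity and Harnack's inequality are
obtained for equations with generalized Orlicz growth as well.
\end{abstract}

\section{Introduction and main results}

Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded domain. Our subject is the
equation
\begin{equation}\label{eq}
\dv\mathbf A(x,\nabla u)=0,\quad x\in\Omega,
\end{equation}
where $\mathbf A$ is a Carath\'eodory vector field and, for some $K_1,K_2>0$,
\begin{equation}\label{struct}
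\mathbf A(x,\xi)\,\xi\ge K_1\,g(x,|\xi|)|\xi|,\qquad
|\mathbf A(x,\xi)|\le K_2\,g(x,|\xi|).
\end{equation}
The function $g\ge0$ is measurable in $x$, $g(x,0)=0$ and
$c_0^{-1}\le g(x,1)\le c_0$. Following Hadzhy, Skrypnik and Voitovych \cite{HSV},
we impose two conditions on it.
\begin{itemize}
\item[(${\rm g}_1$)] For some $1<p<q$ and every $x\in\Omega$, the function
$g(x,t)/t^{p-1}$ is non-decreasing and $g(x,t)/t^{q-1}$ is non-increasing in $t>0$.
\item[(${\rm g}_2$)] There are $c\ge1$, $\vartheta\in\{0,1\}$ and a non-decreasing
function $\lambda:(0,\infty)\to(0,1]$ such that, for every ball $B_r\subset\Omega$,
$$
g(x,t/r)\le c\,g(y,t/r),\qquad x,y\in B_r,\quad \vartheta r\le t\le\lambda(r).
$$
\end{itemize}
The setting of \cite{HSV} corresponds to $\vartheta=1$. The model equations allow
$\vartheta=0$, which removes the additive terms from the estimates. We call
$n,p,q,K_1,K_2,c$ the \emph{data}.

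Put $G(x,t):=g(x,t)t$. Let $W(\Omega)$ and $W_0(\Omega)$ consist of those $u$ in
$W^{1,1}(\Omega)$ and $W_0^{1,1}(\Omega)$, respectively, for which
$G(x,|\nabla u|)$ is integrable.

\begin{definition}
A bounded weak solution of \eqref{eq} is a function
$u\in W(\Omega)\cap L^\infty(\Omega)$ such that
$\int_\Omega\mathbf A(x,\nabla u)\nabla\varphi\,dx=0$ for all
$\varphi\in W_0(\Omega)$.
\end{definition}

Suprema, infima and oscillations of solutions are essential ones, and a solution is
called continuous if it has a continuous representative.
By \cite[Theorem 1.1]{HSV}, bounded solutions are continuous if
\begin{equation}\label{dini}
\int_0\lambda(r)\,\frac{dr}{r}=+\infty .
\end{equation}
For $\lambda(r)=1/\ln\frac1r$, the modulus of continuity found there is a negative
power of $\ln\frac1r$. We show that \eqref{dini} gives much more than continuity, and
that even continuity is lost without it. Set
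$$
\omega(x_0,r):=\osc_{B_r(x_0)}u+2\vartheta r .
$$

\begin{theorem}\label{th1}
Assume {\rm(${\rm g}_1$)} and {\rm(${\rm g}_2$)}, and let $u$ be a weak solution of
\eqref{eq} with $|u|\le M$. There is $\kappa\in(0,1/4]$, depending only on the data,
such that
\begin{equation}\label{decay}
\omega(x_0,r/4)\le\omega(x_0,r)-\kappa\min\{\omega(x_0,r),\lambda(r)\}
\quad\text{if }B_r(x_0)\subset\Omega .
\end{equation}
In particular, \eqref{dini} implies that $u$ is continuous. Define $\gamma_0$ by
$4^{-\gamma_0}=1-\kappa$. Suppose that \eqref{dini} holds and that, for some
$\gamma\in(0,\gamma_0)$,
\begin{equation}\label{power}
\lambda(r)\ge r^{\gamma}\quad\text{for all small }r.
\end{equation}
Then $u\in C^{0,\gamma_0}_{\rm loc}(\Omega)$. More precisely, for each $R>0$ there is
$\rho_0\in(0,R]$, depending only on the data, $\lambda$, $M$ and $R$, such that
\begin{equation}\label{holder}
\omega(x_0,r)\le2\Big(\frac r\rho\Big)^{\gamma_0}\omega(x_0,\rho)
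\quad\text{if }B_R(x_0)\subset\Omega,\quad 0<r\le\rho\le\rho_0 .
\end{equation}
\end{theorem}

\begin{remark}
The exponent $\gamma_0$ depends neither on $\lambda$ nor on $M$. Condition
\eqref{power} holds for every negative power of $\ln\frac1r$. For \eqref{decay} and
\eqref{holder} it is enough to have (${\rm g}_2$) on balls centred at $x_0$, as in
\cite{HSV}.
\end{remark}

The same hypotheses give Harnack's inequality in its classical form.

\begin{theorem}\label{th2}
Let all the assumptions of Theorem \ref{th1} hold, including \eqref{dini} and
\eqref{power}, and let $u\ge0$. There is $C_1$, depending only on the data, such that
\begin{equation}\label{harnack}
\sup_{B_\rho(x_0)}u\le C_1\Big(\inf_{B_\rho(x_0)}u+\vartheta\rho\Big)
\quad\text{if }B_{2R}(x_0)\subset\Omega,\quad 0<\rho\le\rho_0/24 .
\end{equation}
\end{theorem}

\begin{remark}
The Harnack constants in \cite[Theorem 1.3]{HSV} and
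\cite[Theorems 1.2 and 1.4]{SSY} are at least of order $1/\lambda(\rho)$. Theorem
\ref{th2} removes this factor. It also dispenses with the monotonicity of $\mathbf A$
and with condition (${\rm g}_3$) of \cite{HSV}.
\end{remark}

Our main result concerns the double-phase equation
\begin{equation}\label{dp}
\dv\big(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u\big)=0,
\qquad \alpha:=q-p\in(0,1],
\end{equation}
\begin{equation}\label{coef}
a(x)\ge0,\qquad |a(x)-a(y)|\le A|x-y|^{\alpha}\mu(|x-y|),\quad x\ne y.
\end{equation}
We always assume that $A>0$, that $\mu:(0,\infty)\to[1,\infty)$ is non-increasing,
and that $r^\alpha\mu(r)$ is non-decreasing and tends to $0$ as $r\to0$. For
$g(x,t)=t^{p-1}+a(x)t^{q-1}$ and $x,y\in B_r$ we have
$g(x,t/r)\le(1+2A\mu(r)t^\alpha)\,g(y,t/r)$. Thus (${\rm g}_2$) holds with
$\vartheta=0$, $c=1+2A$ and
\begin{equation}\label{lam}
\lambda(r)=\mu^{-1/\alpha}(r);\qquad\text{moreover,}\quad
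\lambda(sr)\ge s\lambda(r)\quad\text{for }0<s\le1.
\end{equation}

\begin{theorem}\label{th3}
Let $1<p<n$. Consider the following statements, where {\rm(ii)--(iv)} refer to all
domains and all coefficients satisfying \eqref{coef}.
\begin{itemize}
\item[\rm(i)] $\displaystyle\int_0\mu^{-\frac1{q-p}}(r)\,\frac{dr}r=+\infty$.
\item[\rm(ii)] Every bounded weak solution of \eqref{dp} is continuous.
\item[\rm(iii)] Every non-negative bounded weak solution of \eqref{dp} satisfies
\eqref{harnack} with $\vartheta=0$, where $C_1=C_1(n,p,q,A)$ and $\rho_0$ depends only
on $n,p,q,A,\mu,R$ and a bound for $u$.
\item[\rm(iv)] Every bounded weak solution of \eqref{dp} has a locally H\"older
continuous gradient.
\end{itemize}
Then {\rm(i)} and {\rm(ii)} are equivalent. If $r^\alpha\mu(r)\le r^{\alpha_0}$ for
some $\alpha_0>0$ and all small $r$, then all four statements are equivalent.
\end{theorem}

\begin{remark}
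The last assumption is already contained in the hypotheses of \cite{HSV}. For
$\mu(r)=\ln^\beta\frac1r$ near $0$, the theorem says that bounded solutions have
H\"older continuous gradients if $\beta\le q-p$, and can be discontinuous if
$\beta>q-p$.

The implications that start from (i) hold for all $p>1$. The restriction $p<n$ is
needed for the converse, because for $p\ge n$ statement (ii) holds for every $\mu$.
This follows from Morrey's embedding if $p>n$, and from the maximum principle and the
continuity of weakly monotone $W^{1,n}$ functions \cite{Man} if $p=n$. The question
of continuity is therefore settled for all $p>1$. We do not determine the optimal
condition for H\"older continuity when $p=n$.
\end{remark}

\begin{remark}\label{remmodels}
Two further equations with $\mathbf A(x,\xi)=g(x,|\xi|)\xi/|\xi|$ are considered in
\cite{HSV}. The following assertions about them are proved in Section \ref{secmodels}.

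(a) Let $g=t^{p-1}+a(x)t^{q-1}\ell(t)$, where $\ell(t)=[1+\ln(1+t)]^\beta$,
$\beta\ge0$ and $1<p<n$. Bounded solutions are continuous for all $a$ satisfying
\eqref{coef} if and only if $\int_0[\mu(r)\ell(1/r)]^{-1/\alpha}\,dr/r=+\infty$.

(b) Let $g=t^{p-1}[1+\ln(1+b(x)t)]$, where $b\ge0$ has modulus of continuity
$Br\ln^\beta\frac1r$ for small $r$. Then \eqref{holder} and \eqref{harnack} hold for
every $\beta\ge0$, whereas continuity is obtained in \cite{HSV,SSY} for $\beta\le1$.
For this equation we make no claim of optimality.
\end{remark}

We now place these results in the literature. Problems with non-standard growth go back
to Zhikov \cite{Zh}, Marcellini \cite{Mar} and Lieberman \cite{Lie}. For bounded
$\mu$, the regularity theory of \eqref{dp} is due to Colombo and Mingione \cite{CM} and
Baroni, Colombo and Mingione \cite{BCM15,BCM18}; see \cite{HHL} for generalized Orlicz
growth. Non-logarithmic conditions were studied in \cite{SV,HSV} and combined with
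non-uniform ellipticity in \cite{HSSV,SSY}. For the class \eqref{coef} with
$\mu=\ln^\beta\frac1r$, the continuity theorem of \cite{SSY} again requires
$\beta\le q-p$. A different kind of hypothesis, of Muckenhoupt type, is used in
\cite{ADKO}.

The irregular double-phase minimizers of \cite{ELM,FMM,BDS} develop Zhikov's
checkerboard example \cite{Zh}. They are tied to the Lavrentiev phenomenon, and their
coefficients miss $C^{0,q-p}$ by a power. For linear equations with unbounded
ellipticity ratio, discontinuous solutions were constructed by Zhong \cite{Zho} and,
at an essentially optimal rate, by Guerra \cite{Gue}. Guerra's example, which uses
anisotropic matrices in dimension $n\ge3$, is the closest to ours in spirit. As in
several of these works, our solution stays near two different values in two opposite
regions with a common vertex.

Let us describe the method. The idea of working below the level $\lambda(r)$ is taken
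from \cite{HSV}. There the level is proportional to $\lambda(r)\omega$. We use
$\min\{\omega,\lambda(r)\}$ instead, so that the gain in \eqref{decay} is additive. By
\eqref{dini} the oscillation must then fall below $\lambda(r)$, and once it stays there
it decays geometrically. For the necessity of (i), we put the coefficient on nested
shells which all touch at the origin and are separated by gaps where $a=0$. An energy
estimate shows that the solution changes by about $\lambda(r)$ at most from a shell of
size $r$ to the next one. This leads to the following quantitative statement.

\begin{theorem}\label{th4}
Let $1<p<n$ and $R>0$. There is a coefficient $a$ satisfying \eqref{coef} in $\R^n$
such that, for every $M>0$, equation \eqref{dp} has a weak solution in $B_{2R}(0)$
with $|u|\le M$ and
\begin{equation}\label{lower}
\osc_{B_r(0)}u\ge M-C_2\int_{r/32}^{R}\mu^{-\frac1{q-p}}(t)\,\frac{dt}{t},
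\qquad 0<r\le R .
\end{equation}
The constant $C_2$ depends only on $n,p,q,A$.
\end{theorem}

If the integral converges at $0$, this solution is discontinuous for large $M$. If it
diverges, \eqref{lower} shows that $\rho_0$ in Theorem \ref{th1} must depend on $M$.

Theorem \ref{th1} is proved in Section \ref{sec2}, Theorem \ref{th4} in Section
\ref{sec3}, and Theorems \ref{th2} and \ref{th3} in Section \ref{sec4}.

\section{Expansion of positivity and H\"older continuity.
Proof of Theorem \ref{th1}}\label{sec2}

We use two consequences of (${\rm g}_1$). For $t\ge0$, $z>0$ and
$\eps,\zeta\in(0,1]$,
\begin{equation}\label{young}
g(x,t)\zeta^{q-1}z\le\eps\,G(x,t)\zeta^q+\eps^{1-q}G(x,z),
\qquad
\Big(\frac tz\Big)^p\le1+\frac{G(x,t)}{G(x,z)} .
\end{equation}
For the first, distinguish the cases $z\le\eps\zeta t$ and $z>\eps\zeta t$; for the
second, the cases $t\le z$ and $t>z$. Note also that $\pm u+{\rm const}$ solves an
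equation with the same structure as \eqref{eq}.

The next lemma combines Moser's logarithmic estimate with De Giorgi's iteration. For
$p=2$, the dependence on $c$ is the one known from Bombieri and Giusti \cite{BG}.

\begin{lemma}[Expansion of Positivity]\label{lempos}
Let $v\ge0$ be a bounded weak solution in $B_r\subset\Omega$, let
$0<k\le\lambda(r)$, and suppose that
$|B_{r/2}\cap\{v\ge k\}|\ge4^{-n}|B_{r/2}|$. Then
$$
v+\vartheta r\ge\delta k\quad\text{a.e. in }B_{r/4},\qquad
\delta:=\exp(-C_0c^{1/p}),
$$
where $C_0\ge2$ depends only on $n,p,q,K_1,K_2$. Condition {\rm(${\rm g}_2$)} is
needed only on the ball $B_r$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n,p,q,K_1,K_2$. Fix $\eps_0>0$ and put
$\bar v=v+\vartheta r+\eps_0$ and $\Gamma(t)=\sup_{y\in B_r}G(y,t/r)$. For
$0<l\le k$ let $\phi(t)=\int_{\min\{t,l\}}^{l}dz/\Gamma(z)$. Since $\Gamma(t)/t^p$ is
non-decreasing, $\phi(t)\le t/((p-1)\Gamma(t))$.

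Let $0<s<s'\le r$, and let $\zeta\in C_0^\infty(B_{s'})$ satisfy $0\le\zeta\le1$,
$\zeta=1$ in $B_s$ and $|\nabla\zeta|\le2/(s'-s)$. We test the equation with
$\phi(\bar v)\zeta^q$. By \eqref{struct} and the first inequality in \eqref{young},
$$
\int_{\{\bar v<l\}}\frac{G(x,|\nabla v|)}{\Gamma(\bar v)}\,\zeta^q\,dx
\le C\int_{\{\bar v<l\}}\frac{G(x,\bar v|\nabla\zeta|)}{\Gamma(\bar v)}\,dx
\le C\Big(\frac r{s'-s}\Big)^q|B_{s'}\cap\{\bar v<l\}| .
$$
On $\{\bar v<l\}$, condition (${\rm g}_2$) and the second inequality in \eqref{young}
give
$$
\Big(\frac{r|\nabla v|}{\bar v}\Big)^p\le1+c\,\frac{G(x,|\nabla v|)}{\Gamma(\bar v)} .
$$
Put $w=c^{-1/p}\big(\ln(k/\bar v)\big)_+$ and take $l=k\exp(-tc^{1/p})$. Using
$z\le1+z^p$, we obtain
\begin{equation}\label{wcacc}
r\int_{B_s\cap\{w>t\}}|\nabla w|\,dx
\le C\Big(\frac r{s'-s}\Big)^q|B_{s'}\cap\{w>t\}|,\qquad t\ge0 .
\end{equation}
The function $w$ vanishes on a fixed portion of $B_{r/2}$. Hence \eqref{wcacc} with
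$t=0$ and Poincar\'e's inequality yield $\int_{B_{r/2}}w\,dx\le Cr^n$.

For $H\ge1$ and $i\ge0$ set
$$
t_i=H(2-2^{-i}),\qquad s_i=\frac r4(1+2^{-i}),\qquad
Y_i=r^{-n}|B_{s_i}\cap\{w>t_i\}| .
$$
Then $Y_0\le C/H$. Let $\zeta_i$ be a cut-off function between $B_{s_{i+1}}$ and
$B_{(s_i+s_{i+1})/2}$. We apply the Sobolev inequality in $W^{1,1}$ to
$\zeta_i\min\{(w-t_i)_+,2^{-i-1}H\}$ and use \eqref{wcacc}. This gives
$$
2^{-i-1}H\,Y_{i+1}^{\frac{n-1}n}\le C(2^{qi}+H)Y_i,\qquad\text{so}\qquad
Y_{i+1}\le\big(C2^{(q+1)i}Y_i\big)^{\frac n{n-1}} .
$$
By the lemma on fast geometric convergence \cite[Chap.~2]{LU}, $Y_i\to0$ if $H$ is
large enough in terms of $n,p,q,K_1,K_2$. Then $w\le2H$ in $B_{r/4}$. Take $C_0=2H$
and let $\eps_0\to0$.
\end{proof}

The second lemma is elementary. It does not require $\lambda$ to vary slowly.

\begin{lemma}[Iteration Lemma]\label{lemit}
Let $\lambda$ satisfy \eqref{dini} and \eqref{power} with some $\gamma>0$, and let
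$\gamma'>\gamma$, $\sigma\in(0,1/4]$ and $\kappa,\eta\in(0,1]$. Suppose that
$\omega:(0,R]\to[0,M']$ is non-decreasing and that, for all $r\le R$,
\begin{gather}
\omega(r/4)\le\omega(r)-\kappa\min\{\omega(r),\lambda(r)\},\label{it1}\\
\omega(r)\le\eta\lambda(r)\quad\Longrightarrow\quad
\omega(\sigma r)\le\sigma^{\gamma'}\omega(r).\label{it2}
\end{gather}
Then $\omega(r)\le\eta\lambda(r)$ for all $r\le\rho_0$, where $\rho_0\in(0,R]$ depends
only on $\lambda,\gamma,\gamma',\sigma,\kappa,\eta,M',R$.
\end{lemma}

\begin{proof}
Put $r_j=\sigma^jR$ and $\lambda_j=\lambda(r_j)$. Call $j$ \emph{bad} if
$\omega(r_j)>\eta\lambda_j$, and let $\nu_j$ be the number of bad indices less than
$j$. From \eqref{it1} and \eqref{it2}, respectively,
\begin{equation}\label{it3}
\sum_{j\ \rm bad}\lambda_j\le\frac{M'}{\kappa\eta},\qquad
\omega(r_j)\le M'\sigma^{\gamma'(j-\nu_j)} .
\end{equation}
Fix $\eps>0$ with $(1-\eps)\gamma'>\gamma$. By \eqref{power} and \eqref{dini} we can
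choose $j_1$, and then $j_2>j_1$, such that
$$
M'\sigma^{(1-\eps)\gamma'j}\le\eta\lambda_{j+1}\quad(j\ge j_1),\qquad
\eps\sum_{j_1\le j<j_2}\lambda_j>\frac{M'}{\kappa\eta}.
$$
There is $j\in[j_1,j_2]$ with $\nu_j\le\eps j$. Otherwise $\nu_j\ge\eps(j-j_1)_+$ for
all $j\le j_2$. Since $\lambda_j$ is non-increasing, summation by parts would then give
$\sum_{j<j_2,\ j\ \rm bad}\lambda_j\ge\eps\sum_{j_1\le j<j_2}\lambda_j$, contrary to
\eqref{it3}.

If $j\ge j_1$ and $\nu_j\le\eps j$, then
$\omega(r_j)\le\eta\lambda_{j+1}\le\eta\lambda_j$ by \eqref{it3}. So $j$ is not bad,
and $\nu_{j+1}=\nu_j\le\eps(j+1)$. By induction, $\omega(r_j)\le\eta\lambda_{j+1}$ for
all $j\ge j_2$. As $\omega$ and $\lambda$ are monotone, the lemma holds with
$\rho_0=r_{j_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
All balls are centred at $x_0$. Let $o=\osc_{B_r}u$ and $\kappa=\delta/2\le1/4$. One of
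the functions $u-\inf_{B_r}u$ and $\sup_{B_r}u-u$ is at least $o/2$ on half of
$B_{r/2}$. If $o>0$, Lemma \ref{lempos} with $k=\frac12\min\{o,\lambda(r)\}$ gives
$$
\osc_{B_{r/4}}u\le o-\kappa\min\{o,\lambda(r)\}+\vartheta r ,
$$
and this is trivial if $o=0$. Hence
$\omega(x_0,r/4)\le\omega(x_0,r)-\kappa\min\{o,\lambda(r)\}-\vartheta r/2$. Since
$2\kappa\le1/2$, \eqref{decay} follows.

If $\omega(x_0,r)\ge\omega_*>0$ for all $r$, then \eqref{decay} gives
$\sum_j\min\{\omega_*,\lambda(4^{-j}r)\}<\infty$. This contradicts \eqref{dini}, which
proves the assertion on continuity.

Under \eqref{dini} and \eqref{power}, apply Lemma \ref{lemit} with $\sigma=1/4$,
$\eta=1$, $\gamma'=\gamma_0$ and $M'=2M+2R$. We obtain
\begin{equation}\label{small}
\omega(x_0,r)\le\lambda(r)\quad\text{whenever }B_R(x_0)\subset\Omega
\text{ and }r\le\rho_0 .
\end{equation}
For these $r$, \eqref{decay} reads $\omega(x_0,r/4)\le4^{-\gamma_0}\omega(x_0,r)$.
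Iteration gives \eqref{holder}, because $4^{\gamma_0}\le2$.
\end{proof}

\section{Lower estimate of the oscillation. Proof of Theorem \ref{th4}}\label{sec3}

In this section $1<p<n$, $\lambda$ is given by \eqref{lam}, and $C$ depends only on
$n,p,q,A$. A subscript indicates a further dependence.

\subsection{The shells}

Put $\tau=\min\{1,(n-p)\alpha/(2pq)\}$. Since $1+\alpha<q$, we have
\begin{equation}\label{tau}
\tau\Big(p-1+\frac{p(1+\alpha)}q\Big)<\frac{(n-p)\alpha}{q},
\qquad\text{and in particular}\qquad(1+\tau)(p-1)<n-1 .
\end{equation}
Write $x=(x',x_n)$ and define
$$
N(x)=\max\Big\{|x_n|,\ \Big(\frac{|x'|^{1+\tau}}{|x_n|}\Big)^{1/\tau}\Big\}
\quad(x_n\ne0),\qquad N(x',0)=+\infty .
$$
The function $N$ is positively homogeneous of degree one. It equals $|x_n|$ where
$|x'|\le|x_n|$, and it equals the second expression elsewhere. Therefore
\begin{equation}\label{gradN}
N\ge\max\{|x'|,|x_n|\},\qquad|\nabla N|\le CN/|x_n|\quad\text{a.e.}
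\end{equation}
The convex sets
$$
D_s=\{x_n>0,\ N<s\}=\{s^{-\tau}|x'|^{1+\tau}<x_n<s\}=sD_1
$$
increase with $s$, and their boundaries meet only at the origin.

For $k\in\{0,1+\tau\}$ let
$$
X_k(x',s)=(x',\,|x'|^ks^{1-k}),\qquad 0<|x'|<s .
$$
Then $N(X_k(x',s))=s$. The map $X_0(\cdot,s)$ parametrizes the top of $\partial D_s$,
and $X_{1+\tau}(\cdot,s)$ its bottom. The images of the two maps are disjoint and cover
$\{x_n>0\}$ up to a null set. For $x=X_k(x',s)$ with $1/2\le s\le5$,
\begin{equation}\label{coord}
x_n\asymp|x'|^k,\qquad dx\asymp|x'|^k\,dx'ds,\qquad
|\partial_sX_k|\le C|x'|^k,\qquad|\nabla_{x'}X_k|\le C ,
\end{equation}
where $\asymp$ means that the ratio lies between $C^{-1}$ and $C$. By \eqref{tau},
\begin{equation}\label{integr}
\int_{D_5\setminus D_{1/2}}x_n^{-p}\,dx
\le C\sum_k\int_{|x'|<5}|x'|^{-k(p-1)}\,dx'\le C .
\end{equation}

Let $h$ be Lipschitz, constant on $[0,1/2]$ and zero on $[5,\infty]$. Then
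$h(N)\mathbf 1_{\{x_n>0\}}$ is bounded, compactly supported and locally Lipschitz in
$\R^n\setminus\{0\}$. Its gradient lies in $L^p$ by \eqref{gradN} and \eqref{integr}.
Since $n\ge2$, it follows that
\begin{equation}\label{sob}
h(N)\mathbf 1_{\{x_n>0\}}\in W^{1,p}(\R^n).
\end{equation}

The reference shell, a cylinder inside it, and a weight are defined by
$$
\begin{gathered}
T=\{x_n>0,\ 1<N<4\},\qquad Q=\{|x'|<1,\ 2<x_n<3\},\\
d(x)=|x_n|\,\big(\min\{N(x)-1,\,4-N(x)\}\big)_+ .
\end{gathered}
$$
The set $T$ is open and connected, $\overline Q\subset T$, and $d>0$ in $T$. By
\eqref{gradN}, $d$ is bounded and Lipschitz in $\R^n$.

\subsection{The cost of a cut-off next to a shell}

\begin{lemma}\label{lemcut}
For every $\eps>0$ there is $\chi\in W^{1,p}(\R^n)$, with $0\le\chi\le1$, $\chi=1$ in
$D_{1/2}$ and $\chi=0$ outside $D_1$, such that for all $v\in W^{1,p}(D_4)$
\begin{equation}\label{cut}
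\|(v-v_Q)\nabla\chi\|_{L^p(D_1)}\le\eps\|\nabla v\|_{L^p(D_1)}
+C_\eps\Big(\int_Td^{\alpha}|\nabla v|^q\,dx\Big)^{1/q}.
\end{equation}
Here $v_Q$ is the mean value of $v$ over $Q$.
\end{lemma}

\begin{proof}
We may assume that $v_Q=0$ and $J:=\int_Td^\alpha|\nabla v|^qdx<\infty$. For
$k\in\{0,1+\tau\}$ write $V_k=v\circ X_k$ and $P_k=|\nabla v|\circ X_k$.

\emph{Step 1: the middle of the shell.} We claim that
\begin{equation}\label{step1}
\int_2^3\int_{|x'|<1}|V_k(x',s)|^p\,|x'|^{-k(p-1)}\,dx'ds\le CJ^{p/q}.
\end{equation}
For a compact set $T'\subset T$, the set $T'\cup\overline Q$ lies in a smooth connected
domain compactly contained in $T$. There $d$ is bounded below, so Poincar\'e's
inequality gives
\begin{equation}\label{poinc}
\|v\|_{L^q(T')}\le C_{T'}J^{1/q}.
\end{equation}
With $T'=\overline Q$ this proves \eqref{step1} for $k=0$.

Let $k=1+\tau$ and write $x'=\varrho\theta$ with $\theta\in S^{n-2}$ (two points if
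$n=2$). Put
$$
F(\theta,s)=\int_0^2P_k(t\theta,s)^q\,t^{\,n-2+k(1+\alpha)}\,dt
+\int_1^2|V_k(t\theta,s)|^q\,dt .
$$
For $2<s<3$ we have $d\ge x_n$. Hence \eqref{coord} and \eqref{poinc} give
$\int_2^3\int_{S^{n-2}}F\,d\theta\,ds\le CJ$. For $\varrho<1$, integration in the radial
direction and H\"older's inequality show that, almost everywhere,
$$
|V_k(\varrho\theta,s)|
\le\int_1^2|V_k(t\theta,s)|\,dt+C\int_\varrho^2P_k(t\theta,s)\,dt
\le C\varrho^{-\nu}F(\theta,s)^{1/q},
$$
where
$$
\nu=\frac{n-1+k(1+\alpha)-q}{q}=\frac{n-p+\tau(1+\alpha)}{q}>0 .
$$
The integral $\int_0^1\varrho^{\,n-2-k(p-1)-\nu p}\,d\varrho$ is finite, because by
\eqref{tau}
$$
n-1-k(p-1)-\nu p=\frac{(n-p)\alpha}q-\tau\Big(p-1+\frac{p(1+\alpha)}q\Big)>0 .
$$
H\"older's inequality in $(\theta,s)$ now gives \eqref{step1}.

\emph{Step 2: the inner boundary of the shell.} For a.e.\ $x'$ with $|x'|<1$, the
function $V_k(x',\cdot)$ is absolutely continuous on $(|x'|,4)$. We claim that
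\begin{equation}\label{step2}
\int_{|x'|<1}|V_k(x',1)|^p\,|x'|^{-k(p-1)}\,dx'\le CJ^{p/q}.
\end{equation}
Put $F_1(x')=|x'|^{k(1+\alpha)}\int_1^3(t-1)^\alpha P_k(x',t)^q\,dt$. By \eqref{coord},
$\int_{|x'|<1}F_1\,dx'\le CJ$. Since $\alpha<q-1$, the function
$(t-1)^{-\alpha/(q-1)}$ is integrable on $(1,3)$. Thus for $2<s<3$
$$
|V_k(x',1)-V_k(x',s)|\le C|x'|^k\int_1^3P_k(x',t)\,dt
\le C|x'|^{k(p-1)/q}F_1(x')^{1/q}.
$$
By H\"older's inequality and \eqref{integr},
$$
\int_{|x'|<1}\frac{|V_k(x',1)-V_k(x',s)|^p}{|x'|^{k(p-1)}}\,dx'
\le C\int_{|x'|<1}\big(|x'|^{-k(p-1)}\big)^{\alpha/q}F_1^{p/q}\,dx'\le CJ^{p/q}.
$$
Integrating over $s\in(2,3)$ and using \eqref{step1}, we obtain \eqref{step2}.

\emph{Step 3: the gap.} For $L\ge1$ let
$$
h(s)=\min\Big\{1,\Big(1-\frac1L\ln\frac1{2(1-s)}\Big)_+\Big\}\quad(s<1),
\qquad h(s)=0\quad(s\ge1),
$$
and put $\chi=h(N)\mathbf 1_{\{x_n>0\}}$. By \eqref{sob}, $\chi\in W^{1,p}(\R^n)$. We
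have $h=1$ on $[0,1/2]$, and on $(1/2,1)$ both $|h'(s)|\le1/(L(1-s))$ and
$|h'|\le C_L$. Let $s_0=\max\{1/2,|x'|\}$. The one-dimensional Hardy inequality and
\eqref{coord} give
$$
\begin{aligned}
\int_{s_0}^1|V_k|^p|h'|^p\,ds
&\le\frac C{L^p}\int_{s_0}^1\frac{|V_k(x',s)-V_k(x',1)|^p}{(1-s)^p}\,ds
+C_L|V_k(x',1)|^p\\
&\le\frac C{L^p}\,|x'|^{kp}\int_{s_0}^1P_k^p\,ds+C_L|V_k(x',1)|^p .
\end{aligned}
$$
Multiply by $|x'|^{-k(p-1)}$, integrate over $|x'|<1$ and sum over $k$. By
\eqref{gradN}, \eqref{coord} and \eqref{step2},
$$
\int_{D_1}|v|^p|\nabla\chi|^p\,dx
\le\frac C{L^p}\int_{D_1}|\nabla v|^p\,dx+C_LJ^{p/q}.
$$
For large $L$ this implies \eqref{cut}.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}\label{secex}

\emph{The coefficient.} Let $r_j=8^{-j}R$ and
$$
a(x)=a_*\sum_{j=0}^\infty\mu(r_j)\,\big(r_j\,d(x/r_j)\big)^\alpha,\qquad a_*>0 .
$$
The $j$-th term vanishes outside $\{r_j<N<4r_j\}$. These sets are disjoint, so the sum
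is also the supremum of its terms. Moreover, $a=0$ where $r_j/2\le N\le r_j$ for some
$j$, and where $N\ge4R$. Since $d$ is bounded and Lipschitz and $\alpha\le1$,
$$
|a(x)-a(y)|\le Ca_*\sup_j\,\mu(r_j)\min\{r_j,|x-y|\}^\alpha
\le Ca_*|x-y|^\alpha\mu(|x-y|).
$$
In the last step we used the monotonicity of $\mu$ if $r_j\ge|x-y|$, and that of
$r^\alpha\mu(r)$ otherwise. Fix $a_*=a_*(n,p,q,A)$ so that \eqref{coef} holds.

\emph{The solution.} Let $\Omega=B_{2R}(0)$ and
$$
f(x)=M\,{\rm sign}(x_n)\min\{1,(5-N(x)/R)_+\}.
$$
By \eqref{sob}, $f\in W^{1,p}(\R^n)$ and $\int|\nabla f|^pdx\le CM^pR^{n-p}$. Also
$a\nabla f=0$ a.e. By the direct method and strict convexity, the functional
$$
\int_\Omega\Big(\frac1p|\nabla u|^p+\frac{a(x)}q|\nabla u|^q\Big)dx
$$
has a unique minimizer $u$ in $f+W_0^{1,p}(\Omega)$. Truncation gives $|u|\le M$, and
uniqueness shows that $u$ is odd in $x_n$. Every $\varphi\in W_0(\Omega)$ is an
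admissible variation, so $u$ is a bounded weak solution of \eqref{dp}.

Extend $u$ by $f$ outside $\Omega$, and put
$$
e_j=\Big(r_j^{p-n}\int_{D_{4r_j}}\big(|\nabla u|^p+a|\nabla u|^q\big)dx\Big)^{1/p},
\qquad m_j=\frac1{|r_jQ|}\int_{r_jQ}u\,dx .
$$
Comparison with $f$ bounds $e_0$. The cylinder $RQ$ lies outside $\Omega$, and $f=M$ on
it. Thus
\begin{equation}\label{start}
e_0\le CM,\qquad m_0=M .
\end{equation}

\emph{From one shell to the next.} Take $\chi$ from Lemma \ref{lemcut} and set
$$
\chi_j(x)=\chi(x/r_j),\qquad
I_j=\Big(r_j^{p-n}\int|u-m_j|^p|\nabla\chi_j|^p\,dx\Big)^{1/p}.
$$
The support of $\chi_j$ is a compact subset of $B_{2r_j}(0)\subset\Omega$, and
$a\nabla\chi_j=0$ a.e. Hence $(u-m_j)\chi_j^p\in W_0(\Omega)$. Testing \eqref{dp} with
this function, we get
$$
\int\chi_j^p\big(|\nabla u|^p+a|\nabla u|^q\big)dx
\le p\int\chi_j^{p-1}|\nabla u|^{p-1}|u-m_j|\,|\nabla\chi_j|\,dx .
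$$
By H\"older's inequality the left-hand side is at most $p^pr_j^{n-p}I_j^p$. Since
$\chi_j=1$ in $D_{r_j/2}=D_{4r_{j+1}}$, this gives $e_{j+1}\le CI_j$. It also gives
$\int|\nabla(\chi_j(u-m_j))|^pdx\le Cr_j^{n-p}I_j^p$. The function $\chi_j(u-m_j)$
belongs to $W_0^{1,p}(B_{2r_j}(0))$ and equals $u-m_j$ on $r_{j+1}Q$, so Friedrichs'
inequality yields $|m_{j+1}-m_j|\le CI_j$. Altogether,
\begin{equation}\label{cacc}
e_{j+1}+|m_{j+1}-m_j|\le CI_j ,
\end{equation}
with $C$ independent of $\eps$.

Apply Lemma \ref{lemcut} to $v(y)=u(r_jy)$. As $\alpha=q-p$, a change of variables gives
\begin{equation}\label{scale}
\|\nabla v\|_{L^p(D_1)}\le e_j,\qquad
\int_Td^\alpha|\nabla v|^q\,dy\le\frac{e_j^p}{a_*\mu(r_j)}
\le C\lambda(r_j)^\alpha e_j^p .
\end{equation}
Since $p/q+\alpha/q=1$, Young's inequality implies
$$
I_j\le\eps e_j+C_\eps\,e_j^{p/q}\lambda(r_j)^{\alpha/q}
\le2\eps e_j+C_\eps\lambda(r_j).
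$$
We insert this in \eqref{cacc} and rename $\eps$. For every $\eps\in(0,1)$ we obtain
\begin{equation}\label{rec}
e_{j+1}+|m_{j+1}-m_j|\le\eps e_j+C_\eps\lambda(r_j),\qquad j\ge0 .
\end{equation}

\emph{Conclusion.} Sum \eqref{rec} over $0\le j<i$. The terms $e_1,\dots,e_{i-1}$ are
absorbed by the left-hand side, and so
$|m_i-m_0|\le\eps e_0+C_\eps\sum_{j<i}\lambda(r_j)$. By \eqref{start} we can fix
$\eps=\eps(n,p,q,A)$ such that $\eps e_0\le M/2$. By \eqref{lam},
$\lambda(r_j)\le\frac87\int_{r_{j+1}}^{r_j}\lambda(t)\,dt/t$. Therefore
\begin{equation}\label{means}
m_i\ge\frac M2-C\int_{r_i}^R\lambda(t)\,\frac{dt}t .
\end{equation}
Given $r\le R$, choose $i\ge1$ with $4r_i\le r<32r_i$. The ball $B_r(0)$ contains
$r_iQ$ and its mirror image, and the mean values of $u$ over these sets are $m_i$ and
$-m_i$. Thus $\osc_{B_r(0)}u\ge2m_i$, and \eqref{lower} follows. \qed

\begin{remark}
Suppose that \eqref{dini} fails and $M$ is large. Being odd, $u$ solves the Dirichlet
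problem in the half-ball $\Omega\cap\{x_n>0\}$ with the Lipschitz datum $(1-\zeta)f$,
where $\zeta\in C_0^\infty(\Omega)$ is radial and equals $1$ near $0$. By
\eqref{means}, $u$ does not tend to $0$ at the origin. So a point on a flat part of the
boundary can be irregular. Hence \eqref{dini} is also optimal as the condition for
boundary regularity that \cite[Theorem 1.2]{HSV} gives for domains with thick
complement.
\end{remark}

\section{Harnack's inequality and the regularity criterion,
proof of Theorems \ref{th2} and \ref{th3}}\label{sec4}

\subsection{Harnack's inequality, proof of Theorem \ref{th2}}\label{secharn}

We use only (${\rm g}_1$), (${\rm g}_2$) and \eqref{small}, together with its
consequence \eqref{holder}. The argument is the one of Krylov and Safonov \cite{KS} and
DiBenedetto \cite{DiB}.

Let $y\in B_R(x_0)$, $m(t)=\inf_{B_t(y)}u$ and $8t\le\rho_0$. By \eqref{small},
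$k:=m(t)-m(8t)\le\lambda(8t)$. Lemma \ref{lempos}, applied to $u-m(8t)$ in $B_{8t}(y)$,
gives $m(2t)-m(8t)+8\vartheta t\ge\delta k$; this is trivial if $k=0$. Since
$m(8t)\ge0$, we get $m(2t)\ge\delta m(t)-8\vartheta t$. Define $l>0$ by
$\delta=2^{-l}$. By iteration,
\begin{equation}\label{expand}
m(2^it)\ge2^{-il}m(t)-8\vartheta\,2^it\qquad\text{if }4\cdot2^it\le\rho_0 .
\end{equation}

Let $S=\sup_{B_\rho(x_0)}u$. We may assume that $S>\vartheta\rho$. Let $y$ be a maximum
point of $(2\rho-|x-x_0|)^lu(x)$ in $\overline{B_{2\rho}(x_0)}$, and put
$s=2\rho-|y-x_0|>0$ and $U=u(y)$. Then
$$
\rho^lS\le s^lU,\qquad u\le2^lU\ \text{ in }B_{s/2}(y),\qquad
\vartheta s\le2S\le2^{l+1}U .
$$
Hence $\omega(y,s/2)\le2^{l+2}U$. By \eqref{holder} there is $\eps\in(0,1/2)$, depending
only on the data, such that $\omega(y,\eps s)\le U/2$. Thus $m(\eps s)\ge U/2$.

Choose $i$ with $3\rho\le2^i\eps s<6\rho$. Then $B_\rho(x_0)\subset B_{2^i\eps s}(y)$.
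Since $24\rho\le\rho_0$, \eqref{expand} applies with $t=\eps s$ and gives
$$
\inf_{B_\rho(x_0)}u\ge\Big(\frac{\eps s}{6\rho}\Big)^l\frac U2-48\vartheta\rho
\ge\frac12\Big(\frac\eps6\Big)^lS-48\vartheta\rho .
$$
This is \eqref{harnack}. \qed

\subsection{The double-phase equation, proof of Theorem \ref{th3}}

\subsubsection{Auxiliary propositions}

We need two known results.
\begin{itemize}
\item[(R1)] Let $\theta\in[0,1]$ be constant, and let $h$, $0\le h\le1$, be a weak
solution with finite energy of
$\dv(\theta|\nabla h|^{p-2}\nabla h+(1-\theta)|\nabla h|^{q-2}\nabla h)=0$ in
$B_{1/2}$. Then $|\nabla h|\le L_0(n,p,q)$ in $B_{1/8}$. This is Lieberman's interior
gradient bound \cite[Sec.~5]{Lie}, combined with Caccioppoli's inequality.
\item[(R2)] Let $0\le a\in C^{0,\alpha_0}$, and let $u\in C^{0,\gamma'}$,
$0<\gamma'<1$, be a local minimizer of $\int(|\nabla u|^p+a|\nabla u|^q)\,dx$. If
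$q<p+\alpha_0/(1-\gamma')$, then $\nabla u$ is locally H\"older continuous
\cite[Theorem 1.3]{BCM18}.
\end{itemize}
The following lemma is a form of the harmonic approximation used in \cite{BCM18}.

\begin{lemma}\label{lemcomp}
For every $\gamma'\in(0,1)$ there are $\sigma\in(0,1/4]$ and $\eta\in(0,1]$, depending
only on $n,p,q,A,\mu,\gamma'$, with the following property. If $u$ is a bounded weak
solution of \eqref{dp}, \eqref{coef} in $B_r$ and $\osc_{B_r}u\le\eta\lambda(r)$, then
$\osc_{B_{\sigma r}}u\le\sigma^{\gamma'}\osc_{B_r}u$.
\end{lemma}

\begin{proof}
Fix $\sigma\le1/16$ with $2L_0\sigma<\sigma^{\gamma'}$. Suppose that no $\eta$ works.
Then there are solutions $u_i$, with coefficients $a_i$, in balls $B_{r_i}(x_i)$, whose
oscillations satisfy $0<o_i\le\lambda(r_i)/i$, and such that the functions
$$
v_i(y)=\big(u_i(x_i+r_iy)-\inf u_i\big)/o_i\in[0,1]
$$
have $\osc_{B_\sigma}v_i>\sigma^{\gamma'}$. The function $v_i$ solves \eqref{dp} in
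$B_1$ with the coefficient $\bar a_i(y)=(o_i/r_i)^\alpha a_i(x_i+r_iy)$, and
$\osc\bar a_i\le2Ai^{-\alpha}$. Put $\theta_i=1/(1+\inf\bar a_i)$ and
$$
\mathbf A_i(y,\xi)=\theta_i|\xi|^{p-2}\xi+\theta_i\bar a_i(y)|\xi|^{q-2}\xi .
$$
Along a subsequence $\theta_i\to\theta$, and then $\theta_i\bar a_i\to1-\theta$
uniformly. Denote the limit field by $\mathbf A_\infty(\xi)$. Caccioppoli's inequality
bounds $\int_{B_{1/2}}\mathbf A_i(y,\nabla v_i)\nabla v_i\,dy$ uniformly in $i$.

Let $s=p$ if $\theta=1$, and $s=q$ otherwise. Along a further subsequence, $v_i\to h$
weakly in $W^{1,s}(B_{1/2})$ and strongly in $L^q(B_{1/2})$, and
$\mathbf A_i(y,\nabla v_i)\to\mathbf F$ weakly in $L^{q'}(B_{1/2})$. We have
$\dv\mathbf F=0$. Moreover $\mathbf F\in L^{s'}$, because for $\theta=1$ the second term
of $\mathbf A_i(y,\nabla v_i)$ tends to $0$ in $L^{q'}$. For
$0\le\zeta\in C_0^\infty(B_{1/2})$ it follows that
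$$
\int\zeta\,\mathbf A_i(y,\nabla v_i)\nabla v_i
=-\int v_i\,\mathbf A_i(y,\nabla v_i)\nabla\zeta
\longrightarrow-\int h\,\mathbf F\nabla\zeta=\int\zeta\,\mathbf F\nabla h .
$$
We now use Minty's argument. For constant $\xi$ we pass to the limit in
$$
\int\zeta\,\big(\mathbf A_i(y,\nabla v_i)-\mathbf A_i(y,\xi)\big)(\nabla v_i-\xi)\,dy\ge0 .
$$
Thus, at almost every point, $(\mathbf F-\mathbf A_\infty(\xi))(\nabla h-\xi)\ge0$ for
all rational $\xi$, and hence for all $\xi$. This forces
$\mathbf F=\mathbf A_\infty(\nabla h)$. By (R1), $|\nabla h|\le L_0$ in $B_{1/8}$.

For $1/i\le t\le1/2$ we have $o_i\le\lambda(tr_i)$ by \eqref{lam}. So \eqref{decay}
gives $\osc_{B_t(y)}v_i\le Ct^{\gamma_0}$ for these $t$ and all $y\in B_{1/2}$.
Comparing mean values over balls of radius $t\le1/16$, we find
$$
\|v_i-h\|_{L^\infty(B_\sigma)}
\le Ct^{\gamma_0}+2L_0t+Ct^{-n}\|v_i-h\|_{L^1(B_{1/2})} .
$$
Let $i\to\infty$ and then $t\to0$. We get
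$\limsup_i\osc_{B_\sigma}v_i\le2L_0\sigma<\sigma^{\gamma'}$, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem \ref{th3}}

Theorem \ref{th1} shows that (i) implies (ii). If (i) fails, Theorem \ref{th4} with
$M>C_2\int_0^R\lambda(t)\,dt/t$ gives a bounded solution with no continuous
representative. So (i) and (ii) are equivalent.

Clearly (iv) implies (ii). Assume (iii), and apply it to $u-\inf_{B_s(x_0)}u$ in the
domain $B_s(x_0)$. Letting $\rho\to0$ and then $s\to0$, we see that the essential upper
and lower limits of $u$ at $x_0$ coincide. So (iii) implies (ii).

Finally, assume (i) and $r^\alpha\mu(r)\le r^{\alpha_0}$ for small $r$. We may take
$\alpha_0<\alpha$. Then \eqref{power} holds with $\gamma=1-\alpha_0/\alpha\in(0,1)$. Fix
$\gamma'\in(\gamma,1)$. By \eqref{decay} and Lemma \ref{lemcomp}, Lemma \ref{lemit}
applies, and
$$
\osc_{B_r(x_0)}u\le\eta\lambda(r)\quad\text{whenever }B_R(x_0)\subset\Omega
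\text{ and }r\le\rho_0 .
$$
In particular \eqref{small} holds, and Section \ref{secharn} gives (iii). Iterating
Lemma \ref{lemcomp}, we also get $u\in C^{0,\gamma'}_{\rm loc}(\Omega)$. By convexity,
$u$ is a local minimizer of $\int(|\nabla u|^p+\frac pq\,a|\nabla u|^q)\,dx$. Moreover,
$a\in C^{0,\alpha_0}$ and
$$
q-p=\frac{\alpha_0}{1-\gamma}<\frac{\alpha_0}{1-\gamma'} .
$$
Now (R2) gives (iv). \qed

\subsection{The other two model equations, proof of Remark \ref{remmodels}}
\label{secmodels}

(a) Condition (${\rm g}_1$) holds with $q+\beta$ in place of $q$, and (${\rm g}_2$) holds
with $\vartheta=0$ and $\lambda(r)=[\mu(r)\ell(1/r)]^{-1/\alpha}$. Sufficiency therefore
follows from Theorem \ref{th1}.

For necessity, keep $a$ and $f$ from Section \ref{secex}, with $R=1$. Let $u$ minimize
$\int_\Omega\int_0^{|\nabla u|}g(x,t)\,dt\,dx$, and define $e_j$ with the integrand
$G(x,|\nabla u|)$. The constants may now depend on $\beta$. Estimates \eqref{start} and
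\eqref{cacc} are unchanged, since $a\nabla f=0$ and $a\nabla\chi_j=0$. At points where
$|\nabla v|\ge r_j^{1/2}$ we have
$\ell(|\nabla u|)\ge\ell(r_j^{-1/2})\ge2^{-\beta}\ell(1/r_j)$. So the second estimate in
\eqref{scale} becomes
$$
\int_Td^\alpha|\nabla v|^q\,dy\le C\lambda(r_j)^\alpha e_j^p+Cr_j^{q/2},
$$
with the new $\lambda$. Hence \eqref{rec} holds with $\lambda(r_j)+r_j^{1/2}$ in place of
$\lambda(r_j)$. If \eqref{dini} fails, these numbers are summable. For large $M$ we then
have $m_i\ge M/4$ for all $i$, and the odd function $u$ is discontinuous at $0$.

(b) The assertions are local, so we consider only small balls. Condition (${\rm g}_1$)
holds with $q=p+1$. From $1+b(x)t\le(1+b(y)t)(1+|b(x)-b(y)|t)$ we obtain
$$
g(x,t/r)\le\Big[1+\ln\Big(1+Ct\ln^\beta\frac1r\Big)\Big]g(y,t/r),\qquad x,y\in B_r .
$$
Thus (${\rm g}_2$) holds with $\vartheta=0$, a fixed $c$ and
$\lambda(r)=\ln^{-\beta}\frac1r$. On each ball $B_r$ it also holds with $\lambda=1$ and
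$c=C\ln\ln\frac1r$. For this second choice, Lemma \ref{lempos} shows that the constant in
\eqref{decay} is
$$
\kappa=\tfrac12\exp\Big(-C\big(\ln\ln\tfrac1r\big)^{1/p}\Big)\ge\ln^{-1/2}\tfrac1r
$$
for small $r$, because $p>1$. Iteration gives
$\omega(x_0,r)\le C\exp(-C^{-1}\ln^{1/2}\frac1r)$, where $C$ now depends also on $M$ and
$R$. For small $r$ this is less than $\ln^{-\beta}\frac1r$. So \eqref{small} holds for
the first choice of $\lambda$ and $c$, and \eqref{holder} and \eqref{harnack} follow as
before. \qed

\end{document}
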